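\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sk}{\mathsf{c}}

\title[A sharp non-explosion test]{A sharp non-explosion test for rough differential equations of arbitrary roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the first derivatives of the vector fields of a rough differential equation, and their Lie brackets of one fixed length $n>p$, may grow before some weak geometric $p$-rough path makes a solution explode. The answer is a series test, necessary and sufficient for every $p>1$. In particular, Lipschitz vector fields whose brackets of length $n$ have linear growth give no explosion. We also show that boundedness of all the iterated vector fields is not sufficient, for any $p>1$.
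\end{abstract}

\maketitle

\section{Introduction}

A rough differential equation
\begin{equation}\label{EqRDE}
dz_t=\mathrm F(z_t)\,d\bX_t,\qquad \mathrm F=(V_1,\dots,V_\ell),
\end{equation}
with smooth vector fields can always be solved for a short time. Whether the solution lives as long as the weak geometric $p$-rough path $\bX$ depends on the behaviour of the $V_i$ at infinity. Lyons' theorem \cite{Lyons} gives global solutions for $C^\gamma_b$ vector fields with $\gamma>p$. For an ordinary differential equation a bound on the size of the $V_i$ is enough. A rough driver is different, as the vector fields can turn its fast oscillations into a strong drift; Gubinelli and Lejay \cite{GubinelliLejay,LejayGlobal} gave an example of explosion under linear growth, with a non-geometric driver. The problem is to know which derivatives of the $V_i$ must be controlled, and how well.

\smallskip

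The known answers are of three kinds.

\begin{itemize}
\item For $p<3$, Davie \cite[Theorem 6.1]{Davie} gave an integral test involving the growth of $\mathrm F$ and of its H\"older norm of some order greater than $p-1$. The test is sharp for this class of bounds; for $2\le p<3$ the exploding example uses a driver that is not weak geometric. In the same range Lejay \cite{Lejay,LejayGlobal} proved global existence under slow growth of $\mathrm F$, and also when $D\mathrm F$ is bounded and $D\mathrm F\cdot\mathrm F$ is H\"older.

\smallskip

\item Bailleul and Catellier \cite{BC} treated all values of $p$, with a drift and time-dependent vector fields. In its simple form their criterion asks that the functions $V_{i_1}\cdots V_{i_k}\Id$, $k\le[p]$, be $C^2$ with bounded derivatives. Weidner \cite{Weidner} and Driver \cite{Driver} showed that it suffices that the Lie brackets of length at most $[p]$ and their covariant derivatives be bounded for some complete Riemannian metric. Agabiti, Bonicelli and Zambotti \cite{ABZ} obtained global bounds for branched rough paths when the elementary differentials of order at most $[p]$ are Lipschitz, those of top order being allowed to be only H\"older.

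\smallskip

\item Li and Ying \cite{LiYing}, for $p<3$, and Ying \cite{Ying}, for branched rough paths, allow the derivatives of $\mathrm F$ to be unbounded and the drift to be superlinear. Their exploding examples for multiplicative noise are built from non-geometric pure area rough paths.
\end{itemize}

\smallskip

Vector fields act on functions as first order differential operators. For a word $I=(i_1,\dots,i_k)$ in the letters $1,\dots,\ell$, of length $|I|=k$, write
\[
V_I:=V_{i_1}\cdots V_{i_k},\qquad V_{[I]}:=\big[V_{i_1},[\dots,[V_{i_{k-1}},V_{i_k}]\dots]\big].
\]
Here is the simplest case of our main result, Theorem \ref{ThmMain}.

\begin{thm}\label{ThmSimple}
Let $n>p$ be an integer and let $V_1,\dots,V_\ell$ be $C^{n-1}$ vector fields on $\RR^d$ with bounded first derivatives. If the brackets $V_{[I]}$ with $|I|=n$ have linear growth, then no solution of \eqref{EqRDE} explodes.
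\end{thm}

Nothing is asked of the derivatives of the brackets, nor of the brackets of intermediate lengths. If the brackets of length at most $[p]$ are Lipschitz, as they are in \cite{BC} and under the Lipschitz hypothesis of \cite{ABZ}, then those of length $[p]+1$ have linear growth. The converse fails: the fields $\partial_x$ and $(\int_0^x\sin(y^2)\,dy)\,\partial_x$ satisfy the hypothesis with $n=3$, and their bracket is not Lipschitz.

Theorem \ref{ThmMain} holds on a Riemannian manifold, allows a drift and time dependence, and lets both $\nabla V_i$ and the brackets of length $n$ be unbounded. It excludes explosion when an explicit series diverges. The hypotheses of \cite{BC} and \cite{Driver,Weidner} described above put us in the case where the terms of the series are bounded below. Theorem \ref{ThmConverse} is its exact converse: \emph{for every $p>1$, every $n>p$ and every choice of bounds for which the series converges, there are vector fields obeying these bounds and a weak geometric driver that produce an explosion.} For instance, when $p>2$ the brackets in Theorem \ref{ThmSimple} may grow like $|x|(\log|x|)^\beta$ if and only if $\beta\le\frac{n-2}{p-2}$.

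The same methods settle the case of vector fields whose derivatives of all orders are bounded. They never produce an explosion if $p\le2$. If $p>2$, they may grow like $|x|^a$ if and only if $a\le\frac1{p-1}$ (Corollary \ref{CorBounded}). For $2\le p<3$ the exponents $a<\frac1{p-1}$ were within reach of Davie's test.

One could hope for a criterion involving growth alone, such as linear growth of all the functions $V_I\Id$. Theorem \ref{ThmGrowth} shows that there is none.

Our test is necessary and sufficient for the class of equations obeying given bounds; it does not characterise the individual equations that never explode. The converse is proved for time-independent equations without drift. We do not treat non-geometric or infinite dimensional drivers, nor the one-sided conditions on the drift of \cite{LiYing,Ying}.

\smallskip

The results are stated in Section \ref{SectionResults}, where Theorem \ref{ThmMain} is deduced from a local estimate. That estimate is proved in Section \ref{SectionProof}. The exploding solutions are constructed in Section \ref{SectionExplosion}, and Section \ref{SectionCorollaries} contains the consequences in $\RR^d$, including Theorem \ref{ThmSimple}.

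\medskip

\noindent\textbf{Notations.} Throughout, $p>1$, $N:=[p]$, and $n>p$ is an integer.

\begin{itemize}
\item The length of a Lipschitz path $\gamma$ in $\RR^\ell$ is $|\gamma|:=\sum_i\int|d\gamma^i|$. Its level $m$ signature is the family of iterated integrals $\int_{t_1<\dots<t_k}d\gamma^{i_1}_{t_1}\cdots d\gamma^{i_k}_{t_k}$, $1\le k\le m$; it is \emph{trivial} if they all vanish. Concatenation is written as a product and time reversal as an inverse.

\item A weak geometric $p$-rough path $\bX$ on $[0,T]$ is a continuous path of finite $p$-variation in the group of level $N$ signatures, equipped with its Carnot--Carath\'eodory norm \cite{FV}. Its increments are $\bX_{st}=(X^I_{st})_{|I|\le N}$, and
\[
\omega(s,t):=\|\bX\|^p_{p\text{-var};[s,t]}+(t-s).
\]
The function $\omega$ is continuous and superadditive. H\"older rough paths are a particular case, and any $p$-rough path becomes $\frac1p$-H\"older after a time change.

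\item The constants in $\lesssim$ and $\asymp$ depend only on $p,n,\ell$ and the exponent $\kappa$ below, unless stated otherwise.
\end{itemize}

\section{The series test}\label{SectionResults}

Let $M$ be a connected Riemannian manifold, with distance $d$ and Levi-Civita connection $\nabla$. Let $r:M\to[0,\infty)$ be a proper $1$-Lipschitz function, for instance the distance to a point if $M$ is complete. It cuts $M$ into the compact shells
\[
A_k:=\{k\le r\le k+1\},\qquad k\ge0.
\]
We consider the equation
\begin{equation}\label{EqFull}
dz_t=V_0(t,z_t)\,dt+\sum_{i=1}^\ell V_i(t,z_t)\,d\bX^i_t,\qquad 0\le t\le T.
\end{equation}
Words never contain the letter $0$. The exponent $\kappa>1-\frac1p$ is fixed.

\begin{assum}[Local regularity]\label{AssReg}
The drift $V_0$ is continuous. For every smooth function $f$ and every word with $1\le|I|\le n-1$, the function $V_I(t,\cdot)f$ is $C^1$, and its differential is bounded on compact sets, uniformly in $t$.
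\end{assum}

This holds for time-independent $C^{n-1}$ vector fields. It implies that the brackets of length less than $n$ are $C^1$, so those of length $n$ are defined and continuous in space. The bounds in Assumption \ref{AssReg} do not enter our estimates.

\begin{assum}[Growth]\label{AssGrowth}
There are constants $L_k,B_k>0$ and $E_k\ge0$ such that on $A_k$, for all times, all $1\le i\le\ell$ and all words of length $n$,
\[
|V_i|\le1,\qquad|\nabla V_i|\le L_k,\qquad|V_{[I]}|\le B_k,
\]
\[
|V_0|\le E_k,\qquad|V_i(t,\cdot)-V_i(s,\cdot)|\le E_k|t-s|^\kappa .
\]
\end{assum}

The bound $|V_i|\le1$ is a normalisation of the metric. Unbounded vector fields on $\RR^d$ are brought to this form in Section \ref{SectionCorollaries}. We use Davie's notion of solution, which the trajectories of the solution flows of \cite{BC} satisfy.

\begin{defn}\label{DefSolution}
A continuous path $z$ in $M$, defined on a subinterval of $[0,T]$, is a \textbf{solution} of \eqref{EqFull} if for every smooth $f$
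\[
f(z_t)=f(z_s)+(t-s)\big(V_0(s,\cdot)f\big)(z_s)+\sum_{1\le|I|\le N}X^I_{st}\,\big(V_I(s,\cdot)f\big)(z_s)+o\big(\omega(s,t)\big)
\]
as $t-s\downarrow0$, uniformly on compact subintervals. A solution defined on $[s,\zeta)$ \textbf{explodes} if $r(z_t)$ is unbounded.
\end{defn}

For a Lipschitz path $\gamma$ on $[0,1]$, let $\Phi^s_\gamma(x)$ be the value at time $1$ of the solution of
\begin{equation}\label{EqODE}
dy_t=\sum_{i=1}^\ell V_i(s,y_t)\,d\gamma^i_t,\qquad y_0=x,
\end{equation}
in which the time argument of the vector fields is frozen at $s$. We use two classical facts \cite[Chapter 7 and Theorem 9.5]{FV}. The increments of $\bX$ extend multiplicatively to level $n-1$. Moreover, there is a constant $c_0\ge1$, depending only on $p,n,\ell$, such that each extended increment is the level $n-1$ signature of a Lipschitz path $\gamma^{s,t}$ with
\[
|\gamma^{s,t}|\le c_0\,\omega(s,t)^{1/p}.
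\]
Set
\[
\mu_{st}:=\Phi^s_{\gamma^{s,t}},\qquad \bar d:=d\wedge\tfrac16,\qquad \eta_0:=\frac1{24c_0},\qquad K_k:=\big\{k+\tfrac13\le r\le k+\tfrac23\big\}.
\]
The local estimate compares a solution with $\mu$. It allows $\eta$ to be much larger than $1/L_k$, which is needed to get the sharp test.

\begin{thm}\label{ThmLocal}
Let Assumptions \ref{AssReg} and \ref{AssGrowth} hold, and let $z$ be a solution that stays in $K_k$ during $[s,t]$. If $\omega(s,t)\le\eta^p$ with $0<\eta\le\eta_0$, then
\[
\bar d\big(z_t,\mu_{st}(z_s)\big)\lesssim Q_k(\eta)\,\omega(s,t),
\]
where, for a constant $c_1>0$ depending only on $p,n,\ell$,
\[
Q_k(\eta):=e^{c_1L_k\eta}\Big(E_k+\int_0^\eta\min\big(L_k\rho^2,B_k\rho^n\big)\,\frac{d\rho}{\rho^{p+1}}\Big).
\]
\end{thm}

For $L,B>0$ define
\[
S(L,B):=1+L^{p-1}\,\Theta\Big(\frac B{L^{n-1}}\Big),\qquad
\Theta(b):=\begin{cases}
\big(\log(e/b)\big)^{1-p}&\text{if }b\le1,\\
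1&\text{if }b\ge1,\ p<2,\\
\log(eb)&\text{if }b\ge1,\ p=2,\\
b^{\frac{p-2}{n-2}}&\text{if }b\ge1,\ p>2,
\end{cases}
\]
and put
\[
S_k:=S(L_k,B_k)\ \text{ if }E_k=0,\qquad S_k:=S\big(L_k,B_k\vee L_k^{n-1}\big)+E_k\ \text{ if }E_k>0.
\]
The next two theorems say that $S(L_k,B_k)$ is the greatest speed, measured against $\omega$, at which a solution of a driftless equation can cross $A_k$.

\begin{thm}\label{ThmMain}
Under Assumptions \ref{AssReg} and \ref{AssGrowth}, every solution of \eqref{EqFull} satisfies
\begin{equation}\label{EqApriori}
\sum_{r(z_s)\le k\le r(z_t)-1}\frac1{S_k}\lesssim\omega(s,t)\qquad\text{for all }s<t.
\end{equation}
In particular no solution explodes if $\sum_k1/S_k=\infty$.
\end{thm}

\begin{thm}\label{ThmConverse}
Let $(L_k)$ and $(B_k)$ be any positive sequences with $\sum_k1/S(L_k,B_k)<\infty$. There are smooth time-independent vector fields satisfying Assumption \ref{AssGrowth} with these constants and $E_k=0$, and a weak geometric $p$-rough path, for which \eqref{EqRDE} has an exploding solution. One can take $M=\RR$ and $\ell=2$ if $p\ne2$, and $M=\RR\times\TT^8$ and $\ell=10$ if $p=2$. In both cases the metric is flat and $r$ is the absolute value of the first coordinate.
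\end{thm}

Taking $B_k=1$ and $L_k$ large in Theorem \ref{ThmConverse} shows that bounds on the brackets of length $n$ cannot replace a bound on $\nabla V_i$. Bounds on all the iterated vector fields cannot replace it either.

\begin{thm}\label{ThmGrowth}
There are smooth vector fields $V_1,V_2,V_3$ on $\RR^4$ such that $V_I\Id$ is bounded for every non-empty word $I$, and a continuous path $X:[0,1]\to\RR^3$, of finite $p$-variation for every $p>1$, such that the equation driven by the canonical lift of $X$ has an exploding solution.
\end{thm}

We now deduce Theorem \ref{ThmMain} from Theorem \ref{ThmLocal}. As in \cite{Davie}, we bound from below the amount of $\omega$ needed to cross each shell.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $k$ be an index of the sum. Let $t_k$ be the first time after $s$ at which $r(z)=k+\frac23$, and $s_k$ the last time before $t_k$ at which $r(z)=k+\frac13$. The intervals $[s_k,t_k]$ are disjoint, and $z$ stays in $K_k$ during $[s_k,t_k]$. By superadditivity it is enough to show that $w:=\omega(s_k,t_k)\gtrsim1/S_k$. We drop the index $k$ from $L,B,E,Q$.

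Fix $\eta\le\eta_0$ and cut $[s_k,t_k]$ into at most $1+w\eta^{-p}$ intervals $[u,v]$ with $\omega(u,v)\le\eta^p$. On each of them $|r(z_v)-r(z_u)|\le\frac13$ and $d(z_u,\mu_{uv}(z_u))\le c_0\eta$. Theorem \ref{ThmLocal} therefore gives
\[
|r(z_v)-r(z_u)|\le2\bar d(z_u,z_v)\le2c_0\eta+C\,Q(\eta)\,\omega(u,v).
\]
Summing, and using $2c_0\eta\le\frac1{12}$, we get
\[
1\lesssim w\,\big(\eta^{1-p}+Q(\eta)\big).
\]
It remains to find $\eta$ such that $\eta^{1-p}+Q(\eta)\lesssim S_k$. If $E>0$, first replace $B$ by $B\vee L^{n-1}$. Set $b:=B/L^{n-1}$.

If $b\ge1$, take $\eta=\eta_0\wedge L^{-1}$. Then $\eta^{1-p}\lesssim1+L^{p-1}$, and the substitution $\rho=\sigma/L$ gives
\[
Q(\eta)\lesssim E+L^{p-1}\int_0^1\min(\sigma^2,b\sigma^n)\,\frac{d\sigma}{\sigma^{p+1}}\lesssim E+L^{p-1}\Theta(b).
\]
The last step is clear for $p<2$. For $p\ge2$, split the integral at $\sigma=b^{-1/(n-2)}$.

If $b<1$, then $E=0$. Take $\eta=\eta_0\wedge\frac{\log(e/b)}{2c_1L}$. Then $\eta^{1-p}\lesssim1+L^{p-1}\Theta(b)$, and
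\[
Q(\eta)\lesssim b^{-1/2}B\eta^{n-p}\lesssim L^{p-1}b^{1/2}\big(\log(e/b)\big)^{n-p}\lesssim L^{p-1}\Theta(b).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{ThmLocal}}\label{SectionProof}

We follow the method of Friz and Victoir \cite[Chapter 10]{FV}, which goes back to Davie: compare the solution with ordinary differential equations, and bisect the time interval. The point is to avoid Euler expansions in all the quantitative steps. The propagation of errors then involves only $\nabla V_i$ (Lemma \ref{LemODE}), and their creation involves only the size of the brackets (Lemma \ref{LemLoop}). The remaining regularity is used qualitatively, to start the induction (Lemma \ref{LemSmall}).

Fix $k$ and write $K,L,B,E$ for $K_k,L_k,B_k,E_k$. Call a pair $(x,\gamma)$ \emph{admissible} if $d(x,K)\le\frac16$ and $|\gamma|\le\frac16$. The solution $y$ of \eqref{EqODE} then stays within distance $|\gamma|$ of $x$, hence in $A_k$. Let $U_t:T_xM\to T_{y_t}M$ be the differential of $x\mapsto y_t$. The covariant derivative of $U_tv$ along $y$ is $\sum_i\dot\gamma^i_t\,\nabla_{U_tv}V_i$, so Gr\"onwall's lemma gives
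\begin{equation}\label{EqJacobian}
|U_1U_t^{-1}|\le e^{L|\gamma|},\qquad0\le t\le1.
\end{equation}
If the $V_i$ are replaced by fields $V_i^\theta$ that are affine in a parameter $\theta$, variation of constants gives
\begin{equation}\label{EqVariation}
\partial_\theta y_1=U_1\sum_i\int_0^1U_t^{-1}(\partial_\theta V_i^\theta)(y_t)\,d\gamma^i_t .
\end{equation}

\begin{lem}\label{LemODE}
If $x\in K$ and $(x',\gamma)$ is admissible, then for all $s,u$
\[
\bar d\big(\Phi^s_\gamma(x),\Phi^s_\gamma(x')\big)\le e^{L|\gamma|}\,\bar d(x,x'),\qquad
d\big(\Phi^s_\gamma(x),\Phi^u_\gamma(x)\big)\le e^{L|\gamma|}\,E\,|u-s|^\kappa\,|\gamma|.
\]
\end{lem}

\begin{proof}
The first bound is trivial if $d(x,x')\ge\frac16$. Otherwise, apply \eqref{EqJacobian} at each point of a minimising geodesic from $x$ to $x'$; these points lie within $\frac16$ of $K$. For the second bound, apply \eqref{EqJacobian} and \eqref{EqVariation} to $V_i^\theta=(1-\theta)V_i(s,\cdot)+\theta V_i(u,\cdot)$, $0\le\theta\le1$.
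\end{proof}

The next lemma rests on the expansion of a pulled-back vector field in iterated brackets, which is classical in control theory \cite{AG}. See \cite{DriverLog} for related estimates on manifolds.

\begin{lem}\label{LemLoop}
If $(x,\gamma)$ is admissible and the level $n-1$ signature of $\gamma$ is trivial, then
\[
d\big(x,\Phi^s_\gamma(x)\big)\le e^{L|\gamma|}\min\big(2L|\gamma|^2,\,B|\gamma|^n\big).
\]
\end{lem}

\begin{proof}
Take $V_i^\theta=\theta V_i(s,\cdot)$. As $\theta$ goes from $0$ to $1$, the end point $y_1$ describes a curve from $x$ to $\Phi^s_\gamma(x)$. Fix $\theta$ and set $W_I(t):=U_t^{-1}V_{[I]}(s,y_t)\in T_xM$. For $|I|<n$ we have
\[
dW_I(t)=\theta\sum_jW_{jI}(t)\,d\gamma^j_t .
\]
Let $m\in\{2,n\}$ and substitute this identity $m-1$ times into \eqref{EqVariation}. The terms evaluated at time $0$ are the vectors $\theta^{|I|-1}W_I(0)$, $|I|<m$, multiplied by the corresponding iterated integrals of $\gamma$. They vanish, which leaves
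\[
\partial_\theta y_1=\theta^{m-1}\sum_{|I|=m}\int_{t_1<\dots<t_m}U_1U_{t_1}^{-1}V_{[I]}(s,y_{t_1})\,d\gamma^{i_1}_{t_1}\cdots d\gamma^{i_m}_{t_m}.
\]
On $A_k$ the brackets of length $2$ are bounded by $2L$, and those of length $n$ by $B$. Use \eqref{EqJacobian} and integrate in $\theta$.
\end{proof}

From now on $z$ stays in $K$ during a compact interval that contains all the times considered. Set
\[
\Gamma(s,t):=\bar d\big(z_t,\mu_{st}(z_s)\big).
\]

\begin{lem}\label{LemSmall}
We have $\Gamma(s,t)\le4E\,\omega(s,t)+o(\omega(s,t))$, uniformly as $t-s\downarrow0$.
\end{lem}

\begin{proof}
For smooth $f$, expand $f(y_1)$ to order $N$ along \eqref{EqODE}, with $\gamma=\gamma^{s,t}$. By Assumption \ref{AssReg} the functions $V_I(s,\cdot)f$ with $|I|=N+1$ are bounded on $A_k$, uniformly in $s$. The remainder is thus $O(\omega(s,t)^{(N+1)/p})=o(\omega(s,t))$. Comparing with Definition \ref{DefSolution},
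\[
f(z_t)-f\big(\mu_{st}(z_s)\big)=(t-s)\big(V_0(s,\cdot)f\big)(z_s)+o\big(\omega(s,t)\big).
\]
Cover $K$ by finitely many coordinate balls, whose coordinates extend smoothly to $M$, and on which the Riemannian and Euclidean norms of tangent vectors differ by a factor at most $2$. For $t-s$ small, the points $z_s,z_t$ and $\mu_{st}(z_s)$ lie in one of these balls. Take for $f$ its coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLocal}]
Let $s<u<t$ with $\omega(s,t)\le\rho^p\le\eta^p$. The paths $\gamma^{s,u},\gamma^{u,t},\gamma^{s,t}$ have length at most $c_0\rho\le\frac1{24}$, so all the pairs used below are admissible. Consider the five points
\[
z_t,\qquad\Phi^u_{\gamma^{u,t}}(z_u),\qquad\Phi^s_{\gamma^{u,t}}(z_u),\qquad\Phi^s_{\gamma^{u,t}}\big(\mu_{su}(z_s)\big),\qquad\mu_{st}(z_s).
\]
The $\bar d$-distance between the first two is $\Gamma(u,t)$. Lemma \ref{LemODE} bounds the next two distances; recall that $u-s\le\rho^p$. The fourth point is the image of the fifth by the flow $\Phi^s$ along $(\gamma^{s,t})^{-1}\gamma^{s,u}\gamma^{u,t}$. This path has trivial level $n-1$ signature by Chen's relation, so Lemma \ref{LemLoop} bounds the last distance. Altogether
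\begin{equation}\label{EqStep}
\Gamma(s,t)\le\Gamma(u,t)+e^{c_0L\rho}\,\Gamma(s,u)+Ce^{3c_0L\rho}\,\eps(\rho),
\end{equation}
where $\eps(\rho):=E\rho^{1+p\kappa}+\min(L\rho^2,B\rho^n)$.

Fix $0<\rho_0\le\eta$, and set
\[
\rho_j:=2^{-j/p}\rho_0,\qquad G_j:=\rho_j^{-p}\sup\big\{\Gamma(s,t):\omega(s,t)\le\rho_j^p\big\}.
\]
Since $\omega$ is continuous and superadditive, one can choose $u$ in \eqref{EqStep} with $\omega(s,u)=\omega(u,t)\le\frac12\omega(s,t)$. Hence
\[
G_j\le e^{c_0L\rho_j}G_{j+1}+Ce^{3c_0L\eta}\rho_j^{-p}\eps(\rho_j).
\]
We have $\sum_j\rho_j\le\eta/(1-2^{-1/p})$, and $\limsup_jG_j\le4E$ by Lemma \ref{LemSmall}. Iterating,
\[
G_0\lesssim e^{c_1L\eta}\Big(E+\sum_{j\ge0}\rho_j^{-p}\eps(\rho_j)\Big).
\]
As $1+p\kappa>p$ and $\eta\le1$, the series $\sum_j\rho_j^{1+p\kappa-p}$ is bounded by a constant. The term $\rho_j^{-p}\min(L\rho_j^2,B\rho_j^n)$ is comparable to the integral of $\min(L\rho^2,B\rho^n)\rho^{-p-1}$ over $[\rho_{j+1},\rho_j]$. So $G_0\lesssim Q_k(\eta)$. Taking $\rho_0=\omega(s,t)^{1/p}$ gives the result.
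\end{proof}

\section{Exploding solutions}\label{SectionExplosion}

The drivers in this section are Lipschitz on $[0,t]$ for each $t<1$, and the vector fields are smooth. Solutions of the ordinary differential equation on $[0,1)$ are therefore solutions in the sense of Definition \ref{DefSolution}.

\subsection{Null loops}

A \emph{null loop} is a Lipschitz path whose level $N$ signature is trivial. Its \emph{cost} is the $p$-th power of the $p$-variation of its level $N$ lift. The cost of $\gamma$ is at most $|\gamma|^p$.

\begin{lem}\label{LemConcat}
Let $\gamma_1,\gamma_2,\dots$ be null loops with summable costs. Their concatenation, with $\gamma_j$ run during $[1-2^{1-j},1-2^{-j}]$, lifts to a weak geometric $p$-rough path on $[0,1]$.
\end{lem}

\begin{proof}
The lift is at the identity at each junction time. As the costs tend to $0$, it tends to the identity at time $1$. Any increment that straddles junction times is the product of at most two increments, each taken inside one loop. So the $p$-th power of the $p$-variation is at most $2^{p-1}$ times the sum of the costs.
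\end{proof}

Let $\sa^s$ and $\sk^\theta$ be the straight segments with increments $se_1$ and $\theta e_2$. Given real numbers $s,h,\theta$, define
\[
\pi_0:=\sk^\theta,\qquad\pi_{j+1}:=\pi_j\,\sa^h\,\pi_j^{-1}\,\sa^{-h},\qquad\Lambda(s,h,\theta):=\sa^s\,\pi_N\,\sa^{-s}.
\]

\begin{lem}\label{LemKick}
The path $\Lambda(s,h,\theta)$ is a null loop of length $\lesssim|s|+|h|+|\theta|$. Let $x':=e^{\theta V_2}(e^{sV_1}x)$. If $V_2$ vanishes at the points $e^{jhV_1}x'$, $1\le j\le N$, then this loop drives $x$ to $e^{-sV_1}x'$.
\end{lem}

\begin{proof}
If a path has trivial level $j$ signature, its commutator with any path has trivial level $j+1$ signature. So $\pi_N$ and its conjugates are null loops. By induction, the first coordinate of $\pi_j$ returns to $0$, and every $e_2$-segment of $\pi_j$ but the initial one is run while that coordinate lies in $\{h,\dots,jh\}$. During these segments the solution sits at a zero of $V_2$.
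\end{proof}

When $p=2$ a logarithm has to be gained, so we need a loop that acts on many scales at once. The path $Y$ below is a version of Assouad's embedding of the snowflaked circle \cite{Assouad}, with signs chosen to keep its area bounded.

\begin{lem}\label{LemLacunary}
Let $p=2$. For every positive multiple $J$ of $8$ there are a smooth path $(Y,Z):[0,2\pi]\to\RR^8\times\RR$ started at $0$ and a smooth function $f$ on $\RR^8$ with the following properties, in which the constants do not depend on $J$.
\begin{enumerate}
\item The path $(Y,Z)$ is a null loop of bounded cost, and $Z$ has length $\lesssim2^J$.
\item The function $f$ is bounded and supported in a fixed ball, and $|D^jf|\lesssim2^{(j-1)J}$ for $1\le j<n$.
\item $\int_0^{2\pi}f(Y)\,dZ\ge2\pi J-O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $\RR^8$ with $\mathbb C^4$, and let $Y$ have complex coordinates
\[
\mathcal Y_\nu(t):=\sum_{0\le m<J/4}2^{-(4m+\nu)}\Big(\exp\big(\mathrm i\,(-1)^m4^{4m+\nu}t\big)-1\Big),\qquad\nu=0,1,2,3.
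\]
Define real functions $\widetilde Z,Z$ by
\[
\widetilde Z_t+\mathrm iZ_t:=\sum_{0\le j<J}2^{-j}\exp(2\mathrm i\,4^jt).
\]
Then $Z$ has length $\lesssim2^J$, and $\int_0^{2\pi}\widetilde Z\,dZ=2\pi J$.

\emph{The loop.} Up to an additive constant, each real coordinate is a sum of terms $O(\alpha^{-1/2})\,\phi_\alpha$. Here $\alpha$ runs over distinct powers of $2$, and $\phi_\alpha(t)$ is $\cos\alpha t$ or $\sin\alpha t$. With $\tau=t-s>0$ we have
\begin{equation}\label{EqLacunary}
\sum_\alpha\alpha^{-1/2}\min(1,\alpha\tau)\lesssim\tau^{1/2},
\end{equation}
so the increments of $Y,Z,\widetilde Z$ are $O(\tau^{1/2})$. For $\alpha\ne\beta$,
\[
\Big|\int_s^t\big(\phi_\alpha(u)-\phi_\alpha(s)\big)\,d\phi_\beta(u)\Big|\lesssim\min(1,\alpha\tau)\min(1,\beta\tau).
\]
This is immediate if $\beta\tau\le1$, and follows by integration by parts if $\alpha\tau\le1$. In the remaining case it follows from $|\alpha\pm\beta|\ge\frac12\max(\alpha,\beta)$. By \eqref{EqLacunary}, these terms contribute $O(\tau)$ to the iterated integral of two distinct coordinates.

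Equal frequencies occur only between the real and imaginary parts of one $\mathcal Y_\nu$. They contribute
\[
\sum_m(-1)^m\alpha^{-1}\int_s^t(\cos\alpha u-\cos\alpha s)\,d\sin\alpha u,\qquad\alpha=4^{4m+\nu}.
\]
The integral is $O(\alpha^2\tau^2)$ if $\alpha\tau\le1$, and $\frac{\alpha\tau}2+O(1)$ otherwise. As the signs alternate, the sum is $O(\tau)$. The other second level terms are determined by these ones and the increments. So the lift is $\frac12$-H\"older, uniformly in $J$. Over $[0,2\pi]$ the increments and the terms with $\alpha\ne\beta$ vanish, and the last sum is $\pi\sum_m(-1)^m=0$, since $J/4$ is even. This proves (1).

\emph{The function.} Let now $\tau\le\pi$ be the distance between $s$ and $t$ modulo $2\pi$. If $\tau>\pi4^{-J}$, choose $0\le j<J$ with $\frac\pi4<4^j\tau\le\pi$, and consider the coordinate $\mathcal Y_\nu$ with $\nu\equiv j$ modulo $4$. Its term of frequency $4^j$ has an increment of modulus at least $2\sin(\frac\pi8)\,2^{-j}>\frac34\,2^{-j}$. Its other terms contribute at most $\frac{2+\pi}{15}\,2^{-j}<\frac12\,2^{-j}$. Hence $|Y_t-Y_s|\gtrsim\tau^{1/2}$. It follows that, for all $s,t$,
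\[
|\widetilde Z_t-\widetilde Z_s|\le C|Y_t-Y_s|+C2^{-J}.
\]
The function $f_0(y):=\min_t\big(\widetilde Z_t+C|y-Y_t|\big)$ is $C$-Lipschitz, and $|f_0(Y_t)-\widetilde Z_t|\le C2^{-J}$. Mollify it at scale $2^{-J}$, and multiply by a fixed cut-off function equal to $1$ on a ball containing the range of $Y$. The resulting function $f$ satisfies (2), and $|f(Y)-\widetilde Z|\lesssim2^{-J}$. As $Z$ has length $\lesssim2^J$, this gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{ThmConverse}}

Write $u$ for the coordinate on $\RR$. When $p=2$, write $y$ for the coordinate on $\TT^8=\RR^8/\mathbb Z^8$, and set $V_{2+i}:=\partial_{y_i}$ for $1\le i\le8$; all our loops start and end at $y=0$. The fields $V_1,V_2$ are built by repeating one pattern in each shell.

\begin{prop}\label{PropBlock}
There is a constant $C\ge1$ with the following property. If $S(L,B)\ge C$, there are a number $\eta$ with $1/\eta\in\mathbb N$ and smooth fields $V_1,V_2$ on the block $\{0\le u\le\eta\}$ such that
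\begin{enumerate}
\item $V_1=\partial_u$ and $V_2=0$ near the boundary of the block;
\item $|V_i|\le C$, $|\nabla V_i|\le CL$, and $|V_{[I]}|\le CB$ for $|I|=n$;
\item finitely many null loops, of total cost at most $C\eta/S(L,B)$, drive the solution from $u=0$ to $u=\eta$ inside the block.
\end{enumerate}
\end{prop}

\begin{proof}
Set $b:=B/L^{n-1}$, $S:=S(L,B)$ and $\delta:=\frac1{3N+3}$. Fix a smooth function $0\le\psi\le1$, equal to $1$ on $[\delta,2\delta]$ and supported in $(0,3\delta)$. Let $b_0$ be a large constant, chosen in Case 3.

In Cases 1 and 3 all the fields but $V_2$ are constant, and we shall have, for some $\lambda\ge L$ with $L\lambda^{n-2}\le B$,
\begin{equation}\label{EqDerivatives}
|V_2|\lesssim1,\qquad|D^jV_2|\lesssim L\lambda^{j-1}\quad(1\le j<n).
\end{equation}
This implies (2). Indeed, a bracket of length $n$ is a sum of products that carry $n-1$ derivatives in all. A factor carrying $j$ derivatives is $O(\lambda^j)$, and $O(L\lambda^{j-1})$ if $j\ge1$. So the product is $O(L\lambda^{n-2})$.

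\smallskip

\emph{Case 1: $b\ge1$, and $b\le b_0$ if $p=2$.} Let $\lambda:=L$ if $p\le2$, and $\lambda:=Lb^{1/(n-2)}$ if $p>2$. Then $S\asymp L\lambda^{p-2}\le\lambda^{p-1}$, so $\lambda\ge1$ if $C$ is large. Put
\[
\eta:=1/\lceil\lambda\rceil,\qquad V_1:=\partial_u,\qquad V_2:=L\eta\,\psi(u/\eta)\,\partial_u.
\]
We have $L\eta\le1$, and \eqref{EqDerivatives} holds. From a point $u$ of the block, use the loop $\Lambda(\delta\eta-u,3\delta\eta,\theta)$ with $0<\theta\le\delta\eta$. The point $x'$ of Lemma \ref{LemKick} is $\delta\eta+L\eta\theta\in[\delta\eta,2\delta\eta]$. The points $x'+3j\delta\eta$, $1\le j\le N$, lie in $(3\delta\eta,\eta)$, where $V_2=0$. So the loop drives $u$ to $u+L\eta\theta$, at a cost $\lesssim\eta^p$. Take $\theta=\delta\eta$, except in the last loop, where $\theta$ is adjusted to end at $\eta$. The block is crossed with $O(1/(L\eta))$ loops, at a total cost $\lesssim\eta^{p-1}/L\asymp\eta/S$.

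\smallskip

\emph{Case 2: $b<1$.} Let $\tau:=\log(e/b)\ge1$, so that $S\asymp(L/\tau)^{p-1}$. If $C$ is large we can choose $\eta$ with $1/\eta\in\mathbb N$ and
\[
P:=L\eta/4\in\big[(N+1)\tau,\,2(N+1)\tau\big].
\]
Fix a smooth odd non-decreasing function $\varsigma$ with $\varsigma(\xi)=\xi$ on $[0,\frac12]$ and $\varsigma=1$ on $[1,\infty)$. Fix a smooth function $0\le\chi_0\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. On $[0,4P]$ define
\[
v(\xi):=\begin{cases}-\varsigma(\xi-P)&\text{if }\xi\le2P,\\ \varsigma(\xi-3P)&\text{if }\xi\ge2P,\end{cases}\qquad w(\xi):=\chi_0(\xi-P)+\chi_0(\xi-3P),
\]
and put $V_1:=v(Lu)\,\partial_u$ and $V_2:=b\,w(Lu)\,\partial_u$. The derivatives of $v$ and $w$ are bounded independently of $P$, and every non-zero bracket of length $n$ contains $V_2$. Such a bracket is thus $O(bL^{n-1})=O(B)$, and (1) and (2) hold.

Use the variable $\xi=Lu$ and multiply the driver by $L$, so that the fields become $v\,\partial_\xi$ and $bw\,\partial_\xi$. The first one takes $0$ to $P-\frac b2$ in a time
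\[
s=\int_{b/2}^P\frac{d\xi}{\varsigma(\xi)}\in[P-1,P+\tau].
\]
The second one takes $P-\frac b2$ to $x'=P+\frac b2$ in time $1$, across the zero of $v$. Started from $x'$, the reversed flow of $v\,\partial_\xi$ reaches $P+1$ in a time at most $\tau$, and reaches $2P$ at time $s\ge N\tau$. At the times $\tau,\dots,N\tau$ it therefore lies in $[P+1,2P]$, where $w=0$. By Lemma \ref{LemKick}, the loop $\Lambda(s,-\tau,1)$ drives $0$ to $2P$. By symmetry $\Lambda(-s,\tau,1)$ drives $2P$ to $4P$. In the original units these two loops have length $\lesssim P/L\lesssim\eta$, so their cost is $\lesssim\eta^p\asymp\eta/S$.

\smallskip

\emph{Case 3: $p=2$ and $b>b_0$.} Let $\lambda:=Lb^{1/(n-2)}$. Then $S\asymp L\log b\lesssim(L\lambda)^{1/2}$, so $L\lambda$ is large if $C$ is. Put $\eta:=1/\lceil(L\lambda)^{1/2}\rceil$, and let $J$ be the largest multiple of $8$ with $2^J\le(\lambda/L)^{1/2}$. Thus
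\[
L\eta\,2^J\le1,\qquad2^J/\eta\le2\lambda .
\]
Take $Y,Z,f$ from Lemma \ref{LemLacunary}. If $b_0$ is large, then $J\asymp\log b$ and $\mathcal I:=\int_0^{2\pi}f(Y)\,dZ\ge J$. Put
\[
V_1:=\partial_u,\qquad V_2:=L\eta\,\psi(u/\eta)\,f(y/\eta)\,\partial_u .
\]
This is well defined on the torus since $\eta$ is small, and \eqref{EqDerivatives} holds.

From a point $(u,0)$, run $\sa^s$ with $s=\frac32\delta\eta-u$, then the path $(0,\theta Z,\eta Y)$, then $\sa^{-s}$. For $0<\theta\le\eta$ this is a null loop of cost $\lesssim\eta^2$. During its middle part $y=\eta Y$, and $du=L\eta\theta f(Y)\,dZ$ as long as $u\in[\delta\eta,2\delta\eta]$. The total variation of the right hand side is $\lesssim L\eta\theta2^J\le\theta$. So there is a constant $\theta_0\in(0,1]$ such that $u$ stays in that interval whenever $\theta\le\theta_0\eta$. The loop then drives $(u,0)$ to $(u+L\eta\theta\mathcal I,0)$, and $L\eta\theta\mathcal I\le\eta$. As in Case 1, the block is crossed with $O(1/(L\eta J))$ loops, at a total cost $\lesssim\eta/(LJ)\asymp\eta/S$.
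\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmConverse}]
There is $k_0$ such that $S(L_k,B_k)\ge C$ for $k\ge k_0$. Set $V_1=\partial_u$ and $V_2=0$ for $u\le k_0$. For $k\ge k_0$, fill $\{k\le u\le k+1\}$ with $1/\eta$ translates of the block associated with $(L_k,B_k)$. The resulting fields are smooth, and the $k$-th shell is crossed by null loops of total cost at most $C/S(L_k,B_k)$. By Lemma \ref{LemConcat} all these loops together form a weak geometric $p$-rough path on $[0,1]$. The solution started at $u=k_0$ explodes at time $1$. Dividing the vector fields by $C$ and multiplying the driver by $C$ leaves the solution unchanged, and gives the bounds of Assumption \ref{AssGrowth}.
\end{proof}

\subsection{Proof of Theorem \ref{ThmGrowth}}

The solution will move along the graphs of a sequence of polynomials, passing from one to the next at points where they are tangent to high order. We first construct the polynomials.

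\begin{lem}\label{LemChain}
For every $k\ge1$ there are polynomials $P_0=0,P_1,\dots,P_m=1$ and real numbers $x_1,\dots,x_m$ such that
\begin{enumerate}
\item $P_j-P_{j-1}$ is a constant multiple of $(x-x_j)^{k+1}$;
\item on $[-1,1]$ we have $-\frac14\le P_j\le\frac54$, and $|P_j^{(i)}|\le1$ for $1\le i\le k$;
\item the sequence $(0,x_1,\dots,x_m,0)$ has $(1+\frac1k)$-variation at most $2^{-k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q:=1+\frac1k$, and give the polynomials of degree at most $k+1$ the $C^k([-1,1])$ norm. Call \emph{chain} a finite family $(P_j,x_j)$ with $P_0=0$ that satisfies (1). Its \emph{size} is the $q$-variation of $(0,x_1,\dots,x_m,0)$. Say that a polynomial $Q$ is \emph{attainable} if for every $\eps>0$ there is a chain of size at most $\eps$ such that $\deg P_m\le\deg Q$, $\|P_m-Q\|\le\eps$, and every $P_j$ is within $\eps$ of the segment $[0,Q]$. The polynomial $x^{k+1}$ is attainable in one step.

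We show that if $Q$ is attainable and non-constant, then $Q'$ is attainable. Take $c>0$, an integer $R\ge1/c$, and a chain for $Q$ with accuracy $\eps'\le1$. Set $h:=1/(cR)$. Form a new chain by repeating $R$ times the following cycle: add the increments $c(P_j-P_{j-1})$ at the points $x_j$, then the increments $-c(P_j-P_{j-1})(\cdot-h)$ at the points $x_j+h$. Its last polynomial is
\[
\widetilde Q=\frac{P_m-P_m(\cdot-h)}h=Q'+O(h+\eps'),
\]
and $\deg\widetilde Q\le\deg Q'$. Each of its polynomials is within $O(c)$ of the segment $[0,\widetilde Q]$. The constants here depend only on $k$ and $Q$. By the triangle inequality, its size is at most $(2R)^{1/q}h+2R\eps'$. Choose $c$ small, then $R$ large, then $\eps'$ small. Since $q>1$, all the errors can be made arbitrarily small.

So the constant $(k+1)!$ is attainable. In a corresponding chain with $\eps$ small, $P_m$ is a non-zero constant, and we divide all the polynomials by it.
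\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGrowth}]
Let $\chi_0$ be as in Case 2 above. Fix smooth functions $\chi,\beta,\beta_0$ with values in $[0,1]$ such that
\begin{itemize}
\item $\chi=1$ on $[-\frac14,\frac54]$, and $\chi$ is supported in $(-\frac12,\frac32)$;
\item $\beta=0$ on $(-\infty,\frac13]$, and $\beta=1$ on $[\frac23,\infty)$;
\item $\beta_0=1$ on $[-1,0]$, and $\beta_0$ is supported in $(-\frac43,\frac13)$.
\end{itemize}
For $k\ge1$, take $(P_j,x_j)_{j\le m_k}$ from Lemma \ref{LemChain} and a small $\sigma_k>0$. Set
\begin{align*}
F_k(x,s)&:=\chi_0(x)\sum_{j=1}^{m_k}\beta(s-j+1)\,(P_j-P_{j-1})'(x),\\
G_k(x,s)&:=2^km_k\sum_{j=1}^{m_k}\chi_0\Big(\frac{x-x_j}{\sigma_k}\Big)\,\beta_0(s-j).
\end{align*}
Then $F_k(\cdot,j)=\chi_0P_j'$, and $F_k=0$ for $s\notin(0,m_k)$. For $i<k$, the derivative $\partial_x^iF_k$ is bounded by a constant depending only on $i$.

On the support of the $j$-th term of $G_k$, only the $j$-th term of $F_k$ depends on $s$, and this term vanishes to order $k$ at $x_j$. There we have $\partial_x^i\partial_s^lF_k=O(\sigma_k^{k-i})$ for $l\ge1$ and $i\le k$, while each $x$-derivative of $G_k$ costs a factor $\sigma_k^{-1}$. We can therefore fix $\sigma_k$ so small that the following holds.

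\smallskip

\noindent$(*)$ \emph{A product of at most $k$ partial derivatives of $F_k$ and $G_k$, of total order less than $k$, is bounded by $1$ as soon as it contains a factor $\partial^\alpha G_k$, $|\alpha|\ge0$, and a factor $\partial_x^i\partial_s^lF_k$ with $l\ge1$.}

\smallskip

Write $(x,y,u_0,u_1)$ for the coordinates of $\RR^4$, and $\bar k\in\{0,1\}$ for the parity of $k$. Given numbers $\tau_k>0$, define $o_1=o_2=0$, $o_{k+2}:=o_k+m_k\tau_k$ and $s_k:=(u_{\bar k}-o_k)/\tau_k$. For $e\in\{0,1\}$, set
\[
V_1:=\partial_x+\sum_{k\ge1}\chi(y-k)F_k(x,s_k)\,\partial_y,\qquad
V_{2+e}:=\sum_{\bar k=e}\chi(y-k)G_k(x,s_k)\,\tau_k\partial_{u_e}.
\]
Near any point at most two consecutive indices $k,k+1$ contribute, so the fields are smooth. In the coordinates $(x,y,s_k,s_{k+1})$ they do not depend on the numbers $\tau_j$.

\emph{The bounds.} Fix a word $I$. The function $V_Ix$ is constant. The function $V_Iy$ is bounded on any region that involves only finitely many indices, so consider a point with contributing indices $k,k+1\ge|I|$. There $V_Iy$ is a sum of products, whose number is bounded in terms of $|I|$. Each product consists of derivatives of $\chi$, of a part made of derivatives of $F_k,G_k$, and of a part made of derivatives of $F_{k+1},G_{k+1}$. Each part has at most $|I|$ factors and total order less than $|I|$.

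If $G_k$ does not occur, the part with index $k$ contains only $x$-derivatives of $F_k$, and is bounded in terms of $|I|$. If $G_k$ occurs, then the first time $G_k\partial_{s_k}$ was applied it differentiated a factor $\partial_x^iF_k$, so $(*)$ applies. The same holds for $k+1$. Hence $V_Iy$ is bounded.

Finally, $V_Iu_e$ is a sum over $\bar k=e$ of functions with disjoint supports. The $k$-th one is $\tau_k$ times a bounded function whose supremum does not depend on the numbers $\tau_j$. Choose $\tau_k$ so that this term is bounded by $1$ for all words with $|I|\le k$. Then every $V_I\Id$ is bounded.

\emph{The driver.} It is piecewise linear and proceeds in stages, starting from the point $(0,1,0,0)$. Stage $k$ starts with $x=0$, $y=k$ and $s_k=s_{k+1}=0$, and also $s_{k-1}=m_{k-1}$ if $k\ge2$. The variable $u_{1-\bar k}$ is at rest during the stage, so $F_{k\pm1}$ vanish along it. For $j=1,\dots,m_k$, first move $X^1$ until $x=x_j$, and then increase $X^{2+\bar k}$ until $s_k=j$. During the first move $y=k+P_{j-1}(x)\in[k-\frac14,k+\frac54]$. The second move requires an increment at most $2^{-k}/m_k$ and leaves $x,y$ unchanged; after it $y=k+P_j(x)$, because $P_j(x_j)=P_{j-1}(x_j)$. End the stage by bringing $x$ back to $0$. Now $y=k+1$, and stage $k+1$ can start.

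During stage $k$, the $(1+\frac1k)$-variation of $X^1$ and the total variation of $(X^2,X^3)$ are at most $2^{-k}$. Run this stage during $[1-2^{1-k},1-2^{-k}]$. The resulting path extends continuously to $[0,1]$ and has finite $p$-variation for every $p>1$. Young integration lifts it to a weak geometric $p$-rough path for every $p>1$, and $y_t\to\infty$ as $t\to1$.
\end{proof}

\section{Corollaries and extensions}\label{SectionCorollaries}

\subsection{Unbounded vector fields on $\RR^d$}

As in \cite{Weidner,Driver}, we make the vector fields bounded by a conformal change of metric. Let $g$ be a positive non-decreasing function such that $x\mapsto g(|x|)$ is smooth and $\int^\infty d\rho/g(\rho)=\infty$. Give $\RR^d$ the metric $g(|x|)^{-2}|dx|^2$, and set
\[
r(x):=\int_0^{|x|}\frac{d\rho}{g(\rho)}.
\]
This function is proper and $1$-Lipschitz. With $\phi:=-\log g(|x|)$, the new connection is
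\[
\nabla_vV=DV(v)+(v\phi)V+(V\phi)v-\langle v,V\rangle\operatorname{grad}\phi,
\]
where the scalar product and the gradient are Euclidean. So the operator norms satisfy
\begin{equation}\label{EqConformal}
|\nabla V|\le|DV|+3\,\frac{|V|_{\mathrm{Eucl}}}{g(|x|)}\,g'(|x|).
\end{equation}

The first corollary contains Theorem \ref{ThmSimple}. Its hypotheses hold, with $n=[p]+1$, under those of the main theorem of \cite{BC}.

\begin{cor}\label{CorAlpha}
Let $0\le\alpha\le1$ and let Assumption \ref{AssReg} hold on $\RR^d$. Suppose that, uniformly in time, $DV_1,\dots,DV_\ell$ are bounded and the quantities
\[
|V_0|,\qquad|V_i|,\qquad\frac{|V_i(t,\cdot)-V_i(s,\cdot)|}{|t-s|^\kappa},\qquad|V_{[I]}|\quad(|I|=n)
\]
are $O((1+|x|)^\alpha)$. Let $r$ be associated with $g(\rho)=(1+\rho^2)^{\alpha/2}$. There is a constant $C$, independent of $\bX$, such that every solution of \eqref{EqFull} satisfies
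\[
r(z_t)\le r(z_s)+C\big(1+\omega(s,t)\big).
\]
\end{cor}

\begin{proof}
Divide $V_1,\dots,V_\ell$ by a large constant and dilate $\bX$ by the same constant. By \eqref{EqConformal}, Assumption \ref{AssGrowth} then holds with $L_k,B_k,E_k$ independent of $k$. The sum in \eqref{EqApriori} has at least $r(z_t)-r(z_s)-2$ terms.
\end{proof}

For monotone bounds the series test becomes an integral test.

\begin{cor}\label{CorIntegral}
Let $g,L,B$ be positive non-decreasing functions on $[0,\infty)$, with $x\mapsto g(|x|)$ smooth and $g'\le L$. Consider $C^{n-1}$ vector fields on $\RR^d$ such that
\[
|V_i(x)|\le g(|x|),\qquad|DV_i(x)|\le L(|x|),\qquad|V_{[I]}(x)|\le g(|x|)B(|x|)\quad(|I|=n).
\]
No solution of \eqref{EqRDE} explodes if
\begin{equation}\label{EqIntegral}
\int^\infty\frac{d\rho}{g(\rho)\,S\big(L(\rho),B(\rho)\big)}=\infty.
\end{equation}
If $p\ne2$ and the integral is finite, explosion occurs for two smooth vector fields on $\RR$ obeying these bounds and some weak geometric $p$-rough path.
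\end{cor}

\begin{proof}
The function $\Theta$ is non-decreasing, and $b^{-(p-1)/(n-1)}\Theta(b)$ is non-increasing up to a constant factor. So $S$ is non-decreasing in each variable up to a constant factor, and $S(4L,B)\lesssim S(L,B)$.

Suppose first that $\int^\infty d\rho/g=\infty$, which follows from \eqref{EqIntegral} since $S\ge1$. Define $\rho_k$ by $\int_0^{\rho_k}d\rho/g=k$. By monotonicity, \eqref{EqIntegral} is equivalent to the divergence of $\sum_k1/S(L(\rho_k),B(\rho_k))$. By \eqref{EqConformal}, Theorem \ref{ThmMain} applies with $L_k=4L(\rho_{k+1})$ and $B_k=B(\rho_{k+1})$. This proves the first claim.

For the second claim, apply Theorem \ref{ThmConverse} with $L_k=L(\rho_k)$ and $B_k=B(\rho_k)$, in the coordinate $u=\int_0^xd\xi/g(|\xi|)$. A field $v\,\partial_u$ equals $vg\,\partial_x$, and its $x$-derivative is bounded by $|\partial_uv|+g'\le2L$. It remains to halve the fields and double the driver. Finally, if $\int^\infty d\rho/g<\infty$, take $V_1=g(|x|)\,\partial_x$, $V_2=0$ and a linear driver.
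\end{proof}

Taking $g(\rho)\asymp1+\rho$, $L$ constant and $B(\rho)\asymp\log(e+\rho)^\beta$ gives the threshold $\beta=\frac{n-2}{p-2}$ announced in the introduction.

\subsection{Vector fields with bounded derivatives}

\begin{cor}\label{CorBounded}
Let $V_1,\dots,V_\ell$ be $C^{[p]}$ vector fields on $\RR^d$ whose derivatives of orders $1,\dots,[p]$ are bounded.
\begin{enumerate}
\item If $p\le2$, no solution of \eqref{EqRDE} explodes.
\item If $p>2$ and $|V_i(x)|=O\big((1+|x|)^{1/(p-1)}\big)$, no solution explodes.
\item If $p>2$ and $\frac1{p-1}<a\le1$, explosion occurs on $\RR$ for $V_1=(1+x^2)^{a/2}\partial_x$, a smooth periodic field $V_2$, and some weak geometric $p$-rough path.
\end{enumerate}
\end{cor}

\begin{proof}
Take $n=[p]+1$ and $g=C(1+\rho^2)^{a/2}$, with $a=1$ in case (1) and $a=\frac1{p-1}$ in case (2). Each term of a bracket of length $n$ has at most $n-1$ undifferentiated factors. So Corollary \ref{CorIntegral} applies with $L$ constant and $B=O(g^{n-2})$. Then $S$ is $O(1)$, $O(\log(e+g))$ or $O(g^{p-2})$, according as $p<2$, $p=2$ or $p>2$. In each case \eqref{EqIntegral} holds.

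For (3), let $\delta$ and $\psi$ be as in the proof of Proposition \ref{PropBlock}, and put $V_2:=\sum_{k\in\mathbb Z}\psi(x-k)\,\partial_x$. Let $v_k:=(1+k^2)^{a/2}$, so that $V_1=v_k(1+O(1/k))\,\partial_x$ on $[k-1,k+2]$. From $x\in[k,k+1)$, use the loop $\Lambda(s,3\delta/v_k,\delta/v_k)$, where $e^{sV_1}x=k+\delta$. Its length is $O(1/v_k)$. The point $x'$ of Lemma \ref{LemKick} is $k+\delta+\delta/v_k$. For large $k$, the points $e^{jhV_1}x'$, $1\le j\le N$, lie in $(k+3\delta,k+1)$, where $V_2=0$, and the derivative of $e^{-sV_1}$ on $[k+\delta,x']$ is at least $\frac12$. So the loop moves $x$ forward by at least $\delta/(2v_k)$. The interval $[k,k+1]$ is thus crossed at a cost $O(v_k^{1-p})$. These costs are summable since $a(p-1)>1$, and Lemma \ref{LemConcat} concludes.
\end{proof}

\subsection{Solution flows}

Theorem \ref{ThmMain} turns any local well-posedness result into a global one. Say that \eqref{EqFull} is \emph{well posed after truncation} if, for every smooth compactly supported $\chi$, the equation with vector fields $\chi V_0,\dots,\chi V_\ell$ generates a flow whose trajectories are its only solutions, and which depends continuously on the initial point and on $\bX$. On $\RR^d$ this holds for time-independent fields with $V_0$ of class $C^2$ and $V_1,\dots,V_\ell$ of class $C^{[p]+1}$, see \cite[Chapters 10 and 12]{FV}. For time-dependent fields and H\"older rough paths see \cite{BC}.

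\begin{cor}
Let Assumptions \ref{AssReg} and \ref{AssGrowth} hold with $\sum_k1/S_k=\infty$, and let \eqref{EqFull} be well posed after truncation. Then it generates a unique solution flow, defined globally in time and space. This flow depends continuously on $\bX$, uniformly on compact sets.
\end{cor}

\begin{proof}
Fix a compact set of initial points and an upper bound for $\omega(0,T)$. By \eqref{EqApriori} there is $R$ such that no corresponding solution reaches $\{r\ge R\}$. Take $\chi=1$ on a neighbourhood of $\{r\le R\}$. A solution of the truncated equation solves \eqref{EqFull} until it reaches $\{r\ge R\}$, so it never does. The two equations therefore have the same solutions from these initial points.
\end{proof}

\end{document}
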